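\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\proc}{\mathrm{proc}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\rA}{\mathrm A}
\newcommand{\rE}{\mathrm E}
\newcommand{\true}{\mathit{tt}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\OP}{O_{\cP}}

\title{Mixed Propositional Dynamic Logic\\ and Communicating Finite-State Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

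\begin{document}
\maketitle

\begin{abstract}
We study propositional dynamic logic (PDL) over finite and infinite message sequence charts, with path expressions that may mix forward and backward steps. Bollig, Kuske, and Meinecke translated formulas without such mixing into communicating finite-state machines (CFMs) and asked whether mixing can be allowed. We determine exactly which directions can be combined under a Kleene star. If no star combines both message directions with a process direction, then a formula of length $s$ has an equivalent CFM of size $2^{O(s\log s)}$, for a fixed set of processes and without any channel bound. This size is optimal, and these formulas are strictly more expressive than the unmixed ones. Every other combination of directions yields a formula that has no equivalent CFM, even on finite charts with two processes.
\end{abstract}

\section{Introduction}

A communicating finite-state machine (CFM) \cite{BZ83} consists of finite automata that are connected by unbounded FIFO channels. Its executions are partial orders called message sequence charts (MSCs). A specification is \emph{realizable} if some CFM accepts exactly the MSCs that satisfy it. One would like a specification language that is closed under negation, is as expressive as possible, and has only realizable formulas. These demands compete, since CFMs cannot be complemented \cite{BL06}.

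Bollig, Kuske, and Meinecke \cite{BKM10} proposed a version of propositional dynamic logic (PDL) \cite{FL79} for this purpose. Its modalities follow paths in an MSC that are described by regular expressions. Their main theorem translates every formula into a CFM of exponential size, over finite and infinite MSCs. It requires every path expression to be \emph{directed}: the expression uses only the forward steps $\proc$ and $\msg$ along processes and messages, or only their converses. Whether this hypothesis can be dropped is the last question of \cite{BKM10}. It is stated again in \cite{Men13}.

We answer this question and find out how far the hypothesis can be weakened. Call a set of directions \emph{wild} if it contains $\msg$, $\msg^{-1}$, and at least one of $\proc$ and $\proc^{-1}$. Call it \emph{tame} otherwise. A formula is tame if the directions under each of its Kleene stars form a tame set. For example, a path in a tame formula may follow unboundedly many messages and move up and down the processes in between. With $\cP$ the set of processes, we prove the following.
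\begin{enumerate}[(1)]
\item Every tame formula of length $s$ is equivalent, over finite and infinite MSCs, to a CFM of size $2^{|\cP|^{O(1)}s\log s}$ (Theorem~\ref{T-main}).
\item The exponent $s\log s$ is optimal, already for two processes (Theorem~\ref{T-size}).
\item For every wild set of directions, some formula that uses only these directions is not realizable, even over finite MSCs with two processes (Theorem~\ref{T-wild}).
\item Some tame formula is not equivalent to any directed formula (Theorem~\ref{T-strict}).
\end{enumerate}

The difficulty in (1) is the following. A CFM can guess, at every event, the next step of a witnessing path. It then has to verify that all these paths end. A directed path can fail to end only by escaping to infinity, but a mixed path can also run into a cycle. We show that escape can be excluded for arbitrary paths and that cycles can be excluded for tame ones. For the latter, we let a CFM simulate a word automaton along a linearization of a finite part of the MSC.

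\paragraph{Related Work.}
Mennicke \cite{Men13} proved that model checking PDL with converse and repeat is in PSPACE over existentially bounded MSCs. His proof does not go through CFMs for the formulas. Bollig, Fortin, and Gastin \cite{BFG} translated first-order logic with the causal order into CFMs, by way of a star-free PDL with converse and loop. Their paths mix directions, but iterate only along a single process. Together with \cite{BKM10}, this is the closest positive result. Non-realizability was shown in \cite{BKM10} for PDL with intersection. Our counterexample needs no intersection. It uses a variant of the encoding of grids into MSCs from \cite{BL06,BKM10}.

On pictures, Kari and Moore \cite{KM01} used wires that encode permutations to show that tiling systems cannot check acyclicity when wires may cross. Acyclicity of planar grid graphs can be checked \cite{BR06}. Our lower bounds rest on the question whether a product of permutations of $m$ points is a single cycle. Raz and Spieker \cite{RS95} proved that its nondeterministic communication complexity is $\Omega(m\log\log m)$, and Zhang \cite{Zha26} recently obtained $\Omega(m\log m)$. We need only the consequence for finite automata and give a short direct proof of it, using an argument of Bochert \cite{Boc89}. The proof of (4) uses pointer chasing in the spirit of \cite{NW93,PRV01}.

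\paragraph{Outline.}
Section~\ref{S-defs} fixes the notation. Section~\ref{S-constr} provides general constructions of CFMs, and Section~\ref{S-walks} uses them to check that walks terminate. The translation is given in Section~\ref{S-trans} and the lower bounds in Section~\ref{S-lower}. Section~\ref{S-strict} separates tame from directed formulas.

\section{Definitions}\label{S-defs}

Let $\cP$ be a finite set of processes that contains $0$ and $1$. A \emph{channel} is a pair $(p,q)$ of distinct processes. The set $\Sigma$ of \emph{actions} contains, for each channel $(p,q)$, the send action $p!q$ of process $p$ and the receive action $q?p$ of process $q$. We write $\OP(x)$ for $|\cP|^{O(1)}\cdot x$.

\subsection{Message sequence charts}

Consider a partial order $M=(V,\le,\lambda)$ of \emph{events}, labeled by $\lambda:V\to\Sigma$. Suppose that every event has a finite past, that the set $V_p$ of events of process $p$ is linearly ordered, and that every channel has equally many send and receive events. Let $\proc$ relate an event to the next event of its process. Let $\msg$ relate the $i$-th send event of a channel to its $i$-th receive event. Then $M$ is an \emph{MSC} if ${\le}=(\proc\cup\msg)^*$. Each of the four \emph{directions} in
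$\Dir=\{\proc,\proc^{-1},\msg,\msg^{-1}\}$
is a partial function on $V$.

\subsection{Mixed propositional dynamic logic}

Path expressions $\pi$, local formulas $\alpha$, and global formulas $\varphi$ are given by
\begin{align*}
\pi&::= d\mid\{\alpha\}\mid\pi;\pi\mid\pi+\pi\mid\pi^* &&(d\in\Dir)\\
\alpha&::=\true\mid\sigma\mid\alpha\lor\alpha\mid\neg\alpha\mid\dia\pi\alpha &&(\sigma\in\Sigma)\\
\varphi&::=\rE\alpha\mid\rA\alpha\mid\varphi\lor\varphi\mid\varphi\land\varphi .
\end{align*}
A path expression denotes a binary relation on events. The test $\{\alpha\}$ is the identity on the events that satisfy $\alpha$, and the three operators are composition, union, and reflexive transitive closure. An event $v$ satisfies $\sigma$ if $\lambda(v)=\sigma$. It satisfies $\dia\pi\alpha$ if $\pi$ relates it to an event that satisfies $\alpha$. The formulas $\rE\alpha$ and $\rA\alpha$ say that some event, respectively every event, satisfies $\alpha$. The \emph{length} of a formula is its number of symbols. We write $\pi^n$ for the $n$-fold composition $\pi;\dots;\pi$.

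\begin{defi}
Let $\mathrm{dir}(\pi)$ be the set of directions that occur in $\pi$ outside of tests. For a family $\cD$ of subsets of $\Dir$, let $\mathrm{PDL}[\cD]$ be the set of global formulas such that, for each subexpression $\pi^*$ at any depth, $\mathrm{dir}(\pi)$ is contained in a member of $\cD$. A set of directions is \emph{tame} if it is contained in one of
\[
D_1=\{\proc,\proc^{-1},\msg\},\quad D_2=\{\proc,\proc^{-1},\msg^{-1}\},\quad D_3=\{\msg,\msg^{-1}\},
\]
and \emph{wild} otherwise. The formulas of $\mathrm{PDL}[\{D_1,D_2,D_3\}]$ are called \emph{tame}.
\end{defi}

A formula is \emph{directed} if each of its subformulas $\dia\pi\alpha$ has $\mathrm{dir}(\pi)\subseteq\{\proc,\msg\}$ or $\mathrm{dir}(\pi)\subseteq\{\proc^{-1},\msg^{-1}\}$. Up to notation, these are the formulas of \cite{BKM10}. They are all tame.

\subsection{Communicating finite-state machines}

A \emph{CFM} has a finite set $C$ of message contents. For each process $p$, it has a finite set $S_p$ of states, an initial state $\iota_p$, and transitions labeled by an action of $p$ and an element of $C$. Finally, it has a set $F\subseteq\prod_pS_p$. Its \emph{size} is the maximum of $|C|$ and the numbers $|S_p|$.

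A \emph{run} on an MSC assigns to each event a transition with the same action. The transitions on $V_p$ must form a path from $\iota_p$, and the two ends of a message must have the same content. A state is \emph{cofinal} on $p$ if this path is finite and ends in it, or visits it infinitely often. (For $V_p=\emptyset$, the path ends in $\iota_p$.) The run is \emph{accepting} if some tuple in $F$ consists of cofinal states. A CFM is \emph{equivalent} to $\varphi$ if the MSCs with an accepting run are exactly the models of $\varphi$.

\section{Constructions of CFMs}\label{S-constr}

Our machines guess a labeling of the events and check it locally. We first make this precise and then develop two tools: a decomposition of an MSC into finite layers, and the simulation of word automata.

\subsection{Local conditions}

Let $c:V\to\Delta$ be a labeling. We say that it uses $b$ \emph{bits} if $|\Delta|\le2^b$. The \emph{view} of an event $v$ consists of the action and label of $v$ and, for each $d\in\Dir$, of the action and label of $d(v)$ or the information that $d(v)$ is undefined. A \emph{local condition} is a set of views. It is satisfied if it contains the view of every event. A \emph{B\"uchi condition} is a set $B\subseteq\Delta$. It is satisfied if every infinite process has infinitely many events with a label in $B$. To \emph{extend} a labeling means to add components to its labels.

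\begin{lem}\label{L-cfm}
Consider a local condition and a B\"uchi condition $B$ for labels from a set $\Delta$ with $|\Delta|\le 2^b$, and let $I\subseteq(\Delta\cup\{\bot\})^{\cP}$. There is a CFM of size $2^{O(b+|\cP|)}$ that accepts an MSC iff it has a labeling that satisfies both conditions and whose tuple of first labels belongs to $I$. Here, the first label of an empty process is $\bot$.
\end{lem}

\begin{proof}
At each event, the process guesses a permitted view that fits the action and stores it in its state. A send event also puts its view into the message. The transitions check that the views of adjacent events agree and that only the first event of a process claims to have no process predecessor. A state whose view announces no process successor has no outgoing transition. The initial state is never re-entered, and the first label is remembered.

It remains to ensure that an announced successor exists. To this end, every message carries an arbitrary bit, its \emph{signal}. Each process stores the last signal that it sent or received on each of its channels, initially $0$. A tuple $(f_p)_p$ is accepting if its first labels form a tuple from $I$ and, for each $p$, one of the following holds:
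\begin{enumerate}[(i)]
\item $f_p$ is initial, or its view announces no process successor;
\item the current label in $f_p$ is in $B$ and, for some channel between $p$ and a process $q$, the states $f_p$ and $f_q$ store different signals.
\end{enumerate}
If a channel is used finitely often, then cofinal states at its two ends store the same signal. So in an accepting run, (ii) implies that $p$ is infinite and sees $B$ infinitely often. Hence all guessed views are correct and all conditions hold.

Conversely, take a labeling as in the statement. We fix the signals in stages, serving the infinite processes in round-robin order. When $p$ is served, only finitely many signals have been fixed. Choose an event $v$ of $p$ with a label in $B$ so late that, on each infinitely used channel of $p$, the last message handled by $p$ up to $v$ exists and has no signal yet. Give these messages the signal $0$ if $p$ sends them and $1$ if $p$ receives them. Messages that are never treated get the signal $0$. For an infinite process $p$, let $f_p$ be a state that occurs at infinitely many of the chosen events. These states satisfy (ii), and the last states of the finite processes satisfy (i).
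\end{proof}

\subsection{Layers}

A \emph{layering} of an MSC is a map $\ell:V\to\N$ such that every set $\ell^{-1}(i)$ is finite and $\ell(v')-\ell(v)\in\{0,1\}$ for all $(v,v')\in\proc\cup\msg$. The next lemma is a three-colored variant of the coloring in \cite[Section~3.3]{BKM10}.

\begin{lem}\label{L-layers}
There are a local condition and a B\"uchi condition for labels of $O(|\cP|)$ bits, which include a color $\kappa(v)\in\mathbb Z/3\mathbb Z$, with the following properties.
\begin{enumerate}[(a)]
\item If a labeling satisfies them, then $\kappa=\ell\bmod 3$ for some layering $\ell$.
\item Let a finite set $R(v)\subseteq V$ be given for each event $v$. Then some labeling satisfies them and has $\kappa=\ell\bmod3$ for a layering $\ell$ with $\ell(v')\le\ell(v)+1$ whenever $v'\in R(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
We require that each process starts with color $0$ and that, along $\proc$ and $\msg$, the color stays the same or increases by $1$. The B\"uchi condition demands infinitely many color changes on every infinite process. Let $\ell(v)$ be the number of color changes on the process of $v$ up to $v$. For each action $\sigma$, we require that the first $\sigma$-event has $\ell=0$ and that $\ell$ grows by at most $1$ from one $\sigma$-event to the next. This is checked with one counter in $\{0,1,2\}$ for each action of the process.

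(a) Let $\delta_i=\ell(v_i')-\ell(v_i)$, where $(v_i,v_i')$ is the $i$-th message of some channel. Then $\delta_1=0$, $|\delta_{i+1}-\delta_i|\le1$, and $\delta_i\not\equiv2\pmod3$. By induction, $\delta_i\in\{0,1\}$. The other properties of a layering are immediate.

(b) Let $U_0$ be the downward closure of the set of first $\sigma$-events, for all $\sigma$. To obtain $U_{i+1}$, add to $U_i$ the neighbors of its events, the sets $R(v)$ with $v\in U_i$, and for each $\sigma$ the first $\sigma$-event outside $U_i$, if there is one. Then close downwards. The sets $U_i$ are finite and exhaust $V$. The map $\ell(v)=\min\{i\mid v\in U_i\}$ meets all requirements.
\end{proof}

\subsection{Word automata on linearizations}

A \emph{piece} of an MSC is a nonempty finite set $N$ of events that meets each process in a (possibly empty) interval and is connected by the $\proc$- and $\msg$-edges inside $N$. When we work in a piece, we ignore all edges that leave it. This applies in particular to views, and ``send'' and ``receive'' refer only to messages with both ends in $N$. A \emph{linearization} of $N$ is a linear order on $N$ that contains its edges.

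Let $\prec$ be a linear order on $N$ that agrees with the order of each process. A \emph{phasing} for a channel $e$ is a partition of $(N,\prec)$ into consecutive nonempty intervals $I_0,\dots,I_m$, called \emph{phases}, such that
\begin{enumerate}[(P1)]
\item $I_j$ contains a send of $e$ iff $j<m$, and it contains a receive of $e$ iff $j>0$;
\item the two ends of each message of $e$ lie in phases of different parity.
\end{enumerate}
If each event is labeled with the parity of its phase, then (P2) is a local condition, and (P1) can be checked along $\prec$ by a word automaton of constant size.

\begin{lem}\label{L-phases}
In a phasing for $e$, every message of $e$ that is sent in $I_j$ is received in $I_{j+1}$. Every linearization has a phasing for every channel.
\end{lem}

\begin{proof}
List the phase parities of the sends of $e$ in their order, and do the same for the receives. By (P2) and FIFO, the two lists are complementary. By (P1), their maximal constant segments are the sends in $I_0,\dots,I_{m-1}$ and the receives in $I_1,\dots,I_m$, respectively. This proves the first claim.

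Given a linearization, start a new phase at each receive of $e$ whose send lies in the current phase. Then no message stays within one phase, and (P1) follows. The phase $I_{j+2}$ starts with the receipt of a message sent in $I_{j+1}$. By FIFO, all messages sent in $I_j$ are received earlier, hence in $I_{j+1}$. This gives (P2).
\end{proof}

\begin{prop}\label{P-lin}
Every piece $N$ has a linearization $\mathrm{lin}(N)$ such that the following holds. Let $\cB$ be a nondeterministic word automaton with at most $2^b$ states, $b\ge1$, that reads views of labeled events. Then there is a local condition for labelings extended by $\OP(b)$ bits such that, for every piece $N$ and every labeling $c$ of $N$:
\begin{enumerate}[(a)]
\item if $\cB$ accepts the sequence of views along $\mathrm{lin}(N)$, then some extension of $c$ satisfies the condition;
\item if some extension of $c$ satisfies the condition, then $\cB$ accepts the sequence of views along some linearization of $N$.
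\end{enumerate}
\end{prop}

\begin{proof}
We describe the condition in three steps, which prove (b), and then define $\mathrm{lin}(N)$.

\emph{Step 1: a forest.} Each event $v$ names one of $\proc(v)$ and $\msg(v)$ as its parent, or declares itself a root. Only the last event of a process may be a root. This defines a forest in which an event has at most one \emph{process child} and at most one \emph{message child}. Let $\prec$ be its postorder. Here, the process child is visited before the message child, and the trees are ordered by the processes of their roots, using a fixed order on $\cP$.

Each event $v$, say on process $p$, is also labeled with a \emph{type} $\tau(v)$, a word over $\cP$ without repeated letters. We require $\tau(v)=p$ if $v$ is a root, $\tau(v)=\tau(\proc(v))$ if its parent is $\proc(v)$, and $\tau(v)=p\,\tau(\msg(v))$ otherwise. We claim:
\begin{itemize}
\item[$(*)$] If $u<v$ and $\tau(u)=\tau(v)$, then $u$ precedes, in $\prec$, both $v$ and the whole subtree of the message child of $v$.
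\end{itemize}
We use induction on the length of the type. Note that $u$ and $v$ lie on the same process. Starting from $u$ and from $v$, follow parents as long as they stay on this process, and let $u'$ and $v'$ be the last events reached. If $u'\ge v$, then $u$ lies in the subtree of the process child of $v$, and we are done. Otherwise $u'<v\le v'$, so $u'$ is not a root. As $u'$ and $v'$ have the same type, they are message children that send on the same channel. Hence $\msg(u')<\msg(v')$, and these two events have the same, shorter, type. By induction, $\msg(u')$ precedes the subtree of $v'$, which contains the subtree of $v$. Since $u\prec\msg(u')$, this proves $(*)$.

\emph{Step 2: running an automaton along $\prec$.} Label each event $v$ with the states $\mathrm{in}(v)$ and $\mathrm{out}(v)$ that the automaton has before and after reading the subtree of $v$. That these states fit those of the children and a transition reading $v$ is a local condition.

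To link the trees, each label contains a table. Adjacent events must have the same table, so it is constant on $N$. The table lists a set $\cP'\subseteq\cP$ and a tree with vertex set $\cP'$. For each $p\in\cP'$, it says whether the last event of $p$ is a root and gives the two states of that event. We require that every event lies on a process in $\cP'$ and that the last event of each process agrees with its entry. We also require that each process occurring in $N$ exchanges a message with each of its neighbors in the tree; for this, the partners are collected along the process. Consequently, $\cP'$ is exactly the set of processes that occur in $N$, and all entries are correct. Finally, the entries of the roots must form a chain from an initial to a final state. In this way, acceptance along $\prec$ by an automaton with $2^{b'}$ states is expressed with $\OP(b')$ bits.

\emph{Step 3: checking that $\prec$ is a linearization.} The view of $v$ shows whether $v$ is first on its process, and it announces the type of $\proc(v)$. An automaton checks, for each $p$, that the first $p$-event read is the first event of $p$, and that every further $p$-event has the type announced by the previous $p$-event read. Suppose that the $p$-events read so far are the first $i$ events of $p$, in their order. Let $u$ be the next event of $p$, and let $v$ be the next $p$-event read. Then $u\le v$ and $\tau(u)=\tau(v)$, so $u=v$ by $(*)$. Thus the check succeeds iff $\prec$ agrees with the order of each process.

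In addition, we demand a phasing for each channel. By Lemma~\ref{L-phases}, these checks can be passed iff $\prec$ is a linearization. They need $\OP(1)$ bits in the labels and in the states. We apply Step~2 to the product of $\cB$ with the automata of this step.

\emph{The order $\mathrm{lin}(N)$.} Run a depth-first search that, at an event $v$, explores first $\proc^{-1}(v)$ and then $\msg^{-1}(v)$. Start it at the last event of each process in turn, unless that event has already been visited. Since $N$ is acyclic, an event is finished only after all its predecessors. So the postorder of the search forest is a linearization, and we call it $\mathrm{lin}(N)$. When the search turns from $v$ to $\msg^{-1}(v)$, all earlier events on the process of $v$ are finished. Hence none of them lies in the subtree of the message child of $v$. Therefore a path to a root never returns to a process that it has left, and the forest has types as required in Step~1. This proves (a).
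\end{proof}

\section{Termination of walks}\label{S-walks}

Let $Q$ be a set of size $k\ge2$, and let $g$ label each event with a subset of $Q\times(\Dir\cup\{\id\})\times Q$. This labeling describes a directed graph $G(g)$ on the \emph{nodes} $V\times Q$. It has an edge from $(v,q)$ to $(d(v),q')$ whenever $(q,d,q')\in g(v)$ and $d(v)$ is defined, where $\id(v)=v$. The same definition applies within a piece. Our aim is to certify that $G(g)$ has no infinite walk.

\subsection{Excluding cycles}

Let $G$ be such a graph on a piece $N$, and suppose that it has no edge of direction $\msg^{-1}$. A topological order of $G$ is too large to be written into the labels. We show that its restrictions to small sets are enough.

Fix a linearization $v_1,\dots,v_n$ of $N$. Let $X_t$ consist of $v_t$ and, for each process, its last event among $v_1,\dots,v_{t-1}$, if any. Put $Y_t=X_t\times Q$. The nodes in $\{v_t\}\times Q$ are \emph{born} at time $t$. All other nodes of $Y_t$ belong to $Y_{t-1}$. Suppose that each $Y_t$ carries a linear order $<_t$. For a node $x$ born at time $s$, define
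\begin{align*}
A_s(x)&=\{y\in Y_s\mid y\le_s x\},\\
A_t(x)&=\{y\in Y_t\mid y\le_t z\text{ for some }z\in A_{t-1}(x)\cap Y_t\}\qquad(t>s).
\end{align*}
We call the family of orders \emph{admissible} if
\begin{enumerate}[(O1)]
\item $<_{t-1}$ and $<_t$ agree on $Y_{t-1}\cap Y_t$;
\item $x<_ty$ for each edge $(x,y)$ of direction $\id$, $\proc$, or $\proc^{-1}$, where $t$ is the later of the birth times of $x$ and $y$;
\item $y\notin A_t(x)$ for each edge $(x,y)$ of direction $\msg$, where $t$ is the birth time of $y$.
\end{enumerate}

\begin{lem}\label{L-orders}
For every linearization, $G$ is acyclic iff there is an admissible family of orders.
\end{lem}

\begin{proof}
If $G$ is acyclic, restrict one topological order to all the sets $Y_t$. Every element of $A_t(x)$ is at most $x$ in that order, so the family is admissible.

Conversely, let an admissible family be given. We build a linear order $\sqsubset$ on all nodes by insertion. At time $t$, call the nodes born before $t$ \emph{old}. Insert the nodes born at time $t$ in $<_t$-decreasing order. Each of them is placed immediately below its $<_t$-successor, or at the very top if it has none. By (O1) and induction, $\sqsubset$ agrees with $<_t$ on $Y_t$. Moreover, induction on the insertions shows:
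\begin{itemize}
\item[$(\dagger)$] For $y\in Y_t$, the least old node $z\sqsupseteq y$ belongs to $Y_t$ if it exists.
\end{itemize}
Let $x$ be born at time $s$. We claim that, for $t\ge s$, every $y\in Y_t$ with $y\sqsubseteq x$ lies in $A_t(x)$. This is clear for $t=s$. For $t>s$, the node $x$ is old. So $(\dagger)$ gives $z\in Y_t\cap Y_{t-1}$ with $y\sqsubseteq z\sqsubseteq x$. By induction $z\in A_{t-1}(x)$, and therefore $y\in A_t(x)$.

By the claim and (O3), all message edges are increasing for $\sqsubset$. By (O2), so are all other edges. Hence $G$ is acyclic.
\end{proof}

Condition (O3) depends on all events between the two ends of a message. Phases reduce it to a local condition, by the familiar splitting of a sliding window into a suffix and a prefix.

\begin{prop}\label{P-acyclic}
Let $D\in\{D_1,D_2,D_3\}$. There is a local condition with the following property. If $g$ is a labeling of a piece that uses only directions from $D\cup\{\id\}$, then $G(g)$ is acyclic iff some extension of $g$ by $\OP(k\log k)$ bits satisfies the condition.
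\end{prop}

\begin{proof}
For $D_3$, a cycle stays at the two ends of one message, so acyclicity is itself a local condition.

Consider $D_1$, and let $K=(|\cP|+1)k$. Name the event $v_t\in X_t$ by $\star$ and every other event of $X_t$ by its process. Then $<_t$ is a linear order on a subset of $(\cP\cup\{\star\})\times Q$ and takes $O(K\log K)$ bits. The set $A_t(x)$ is an initial segment of $<_t$, so it is determined by its size. For $t>1$ and $0\le j\le K$, take the first $\min(j,|Y_{t-1}|)$ elements of $Y_{t-1}$, intersect with $Y_t$, and close downwards in $<_t$. Let $f_t(j)$ be the size of the result, and let $f_1$ be the identity. For $x$ born at time $s$, we then have
\[
|A_t(x)|=(f_t\circ\dots\circ f_{s+1})(|A_s(x)|).
\]
Label $v_t$ with $<_t$ and $f_t$. For each channel $e$, add the parity of the phase of $v_t$ in a phasing for $e$. If this phase is $v_i,\dots,v_j$, also add the maps
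\[
\mathrm{pre}^e_t=f_t\circ\dots\circ f_i\qquad\text{and}\qquad \mathrm{suf}^e_t=f_j\circ\dots\circ f_{t+1},
\]
where an empty composition is the identity. Altogether, these are $\OP(k\log k)$ bits.

A word automaton that remembers these data and the process of the previous event can verify, along the linearization, the domains of the orders, (O1), (P1), and the values of all the maps. It has $2^{\OP(k\log k)}$ states. Conditions (O2) and (P2) are local. If $(v_s,v_t)$ is a message of $e$, then Lemma~\ref{L-phases} gives $f_t\circ\dots\circ f_{s+1}=\mathrm{pre}^e_t\circ\mathrm{suf}^e_s$. So (O3) becomes a condition on the labels of $v_s$ and $v_t$, which is local too.

Now apply Proposition~\ref{P-lin} to the word automaton. If $G(g)$ is acyclic, we use an admissible family for $\mathrm{lin}(N)$. Conversely, if all conditions hold, then the labels describe an admissible family for some linearization, and $G(g)$ is acyclic by Lemma~\ref{L-orders}.

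For $D_2$, apply the same construction to the graph with all edges reversed. This is possible because an edge can be read off the view of either of its ends.
\end{proof}

\subsection{Excluding infinite walks}

Call $T\subseteq Q\times(\Dir\cup\{\id\})\times Q$ \emph{tame} if, in the labeled graph $(Q,T)$, the directions from $\Dir$ inside each strongly connected component form a tame set.

\begin{prop}\label{P-wf}
Let $T$ be tame. There are a local condition and a B\"uchi condition with the following property. If $g$ labels a finite or infinite MSC with subsets of $T$, then $G(g)$ has no infinite walk iff some extension of $g$ by $\OP(k\log k)$ bits satisfies both conditions.
\end{prop}

\begin{proof}
Assign to each strongly connected component of $(Q,T)$ an index $j$ such that its directions lie in $D_j$. Let $G_j$ be the subgraph of $G(g)$ that comes from the transitions inside components with index $j$. Every cycle of $G(g)$ lies in one of $G_1,G_2,G_3$.

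The extension has three parts. The first is a labeling as in Lemma~\ref{L-layers}, with layering $\ell$. For a node $x=(v,q)$, put $\ell(x)=\ell(v)$. The colors reveal the difference between the layers of adjacent events.

The second part gives each node $x$ a \emph{height} $h(x)\in\{\ell(x),\ell(x)+1\}$, at the cost of one bit per node. We require $h(y)\le h(x)$ for each edge $(x,y)$ of $G(g)$. This is a local condition.

For the third part, consider the \emph{windows} $W_i=\ell^{-1}(\{i-1,i\})$ for $i\ge0$. Their connected components are pieces. On each of these pieces, we require labelings as in Proposition~\ref{P-acyclic} for the restrictions of $G_1$, $G_2$, and $G_3$. An event $v$ lies in exactly two windows, $W_{\ell(v)}$ and $W_{\ell(v)+1}$, and it carries one set of labels for each. The colors tell which neighbors of $v$ lie in either window, and which of their two sets of labels belongs to it. So this requirement is local as well.

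Suppose that all conditions hold and that there is an infinite walk. Its height is eventually constant, say $i$. From then on, it stays in the finite set $W_i\times Q$, so it contains a cycle there. This cycle lies in one component of $W_i$ and in one graph $G_j$, which contradicts the third part.

Conversely, suppose that there is no infinite walk. By K\"onig's lemma, each node reaches only finitely many nodes. Let $R(v)$ be the set of events of the nodes reachable from $\{v\}\times Q$, and apply Lemma~\ref{L-layers}(b). Let $h(x)$ be the largest layer of a node reachable from $x$, including $x$ itself. This gives the first two parts. The third exists because $G(g)$ is acyclic.
\end{proof}

\section{Translation of tame formulas}\label{S-trans}

Let $\varphi$ be a global formula of length $s$. The formula $\rE\alpha$ holds iff the first event of some process satisfies $\dia{\proc^*}\alpha$. Likewise, $\rA\alpha$ holds iff no first event satisfies $\dia{\proc^*}\neg\alpha$. So the truth of $\varphi$ is determined by the truth values, at the first events, of local formulas of total length $O(s)$. We call the occurrences of their subformulas \emph{relevant}.

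For each relevant formula $\dia\pi\beta$, take the Thompson automaton \cite{Tho68} of the regular expression $\pi;\{\beta\}$, treating tests as letters. Let $Q$ be the disjoint union of the state sets. Then $|Q|=O(s)$, and every state has at most two outgoing transitions. Moreover, every closed walk stays within the subautomaton of a starred subexpression.

A transition from $q$ to $q'$ \emph{leads} from $(v,q)$ to $(d(v),q')$ if it is labeled by a direction $d$ that is defined at $v$. It leads to $(v,q')$ if it is labeled by $\varepsilon$ or by a test that holds at $v$. Let $Z(v)$ be the set of states $q$ such that some sequence of transitions leads from $(v,q)$ to a node with a final state. Then $\dia\pi\beta$ holds at $v$ iff $Z(v)$ contains the initial state of its automaton.

\begin{thm}\label{T-main}
From a tame formula $\varphi$ of length $s$, one can construct a CFM of size $2^{|\cP|^{O(1)}s\log s}$ that accepts exactly the finite and infinite MSCs satisfying $\varphi$.
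\end{thm}

\begin{proof}
Label each event $v$ with a truth value for each relevant formula and with a set $Z'(v)\subseteq Q$. For each non-final state in $Z'(v)$, the label also \emph{selects} one outgoing transition. This takes $O(s)$ bits. We impose the following local conditions, in which tests are evaluated by the guessed truth values.
\begin{enumerate}[(1)]
\item The truth values respect $\true$, the actions, $\lor$, and $\neg$. A formula $\dia\pi\beta$ is marked true at $v$ iff its initial state is in $Z'(v)$.
\item $Z'(v)$ contains all final states. If a transition leads from $(v,q)$ to $(v',q')$ and $q'\in Z'(v')$, then $q\in Z'(v)$.
\item The transition selected for $(v,q)$ leads to a node $(v',q')$ with $q'\in Z'(v')$.
\end{enumerate}
Let $T$ be the set of all transitions, with $\varepsilon$ and the tests replaced by $\id$. Since $\varphi$ is tame, so is $T$. The selected transitions form a labeling $g$ by subsets of $T$. Using Proposition~\ref{P-wf}, we also require:
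\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item $G(g)$ has no infinite walk.
\end{enumerate}
Every MSC has such a labeling. Indeed, take the correct truth values and $Z'=Z$, and always select the first transition of a shortest sequence that leads to a final state.

Conversely, (1)--(4) force all truth values to be correct, by induction on the formula. Suppose that the tests in the automaton of $\dia\pi\beta$ are evaluated correctly. On the states of this automaton, (2) gives $Z(v)\subseteq Z'(v)$. If $q\in Z'(v)$, follow the selected transitions from $(v,q)$. By (4) this walk ends, and by (3) it ends in a final state. So $q\in Z(v)$.

Finally, apply Lemma~\ref{L-cfm}, where $I$ consists of the tuples of first labels that make $\varphi$ true. The labels have $\OP(s\log s)$ bits, and all constructions are effective.
\end{proof}

\begin{rem}
If $\varphi$ is directed, then a cycle of $G(g)$ stays at a single event. The third part in the proof of Proposition~\ref{P-wf} can then be replaced by a local condition without extra bits. The resulting CFM has size $2^{O(s+|\cP|)}$.
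\end{rem}

\section{Lower bounds}\label{S-lower}

We now show that neither the size bound nor the hypothesis of Theorem~\ref{T-main} can be relaxed. From here on, all MSCs are finite and have events only on the processes $0$ and $1$.

\subsection{Cyclic permutations}

Permutations are composed from left to right. A bound $2^{\Omega(m\log m)}$ in the next lemma also follows from \cite{Zha26}.

\begin{lem}\label{L-cycle}
Let $w\mapsto[w]$ be a morphism from $\Gamma^*$ onto the symmetric group on $m$ points. Every nondeterministic automaton for $\{w\mid[w]\text{ is an $m$-cycle}\}$ has at least $\lceil m/2\rceil!$ states.
\end{lem}

\begin{proof}
Let the automaton have $n$ states. Choose a word $u$ with $[u]=1$ such that every permutation equals $[x]$ for some prefix $x$ of $u$. Choose $z$ such that $[z]$ is an $m$-cycle, and fix an accepting run on $u^nz$. It is in the same state $q$ after $u^i$ and after $u^j$, for some $i<j$. The set
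\[
H=\{[w]\mid w\text{ labels a path from $q$ to $q$}\}
\]
is a submonoid of a finite group, hence a subgroup. Inserting loops at $q$ into the run shows that $h[z]$ is an $m$-cycle for every $h\in H$.

Let $x$ and $y$ be prefixes of $u$ such that the run is in the same state after $u^ix$ and after $u^iy$. Write $u^{j-i}=xx'$. Then $yx'$ labels a loop at $q$, so $[y][x]^{-1}\in H$. Hence $H$ has index at most $n$.

Next, $H$ contains no $3$-cycle. Otherwise it contains both $3$-cycles on some points $a,b,c$, which we name in their cyclic order along $[z]$. Let $h$ be the one that maps $b$ to $a$. Then the points after $a$ up to and including $b$ form a cycle of $h[z]$ that misses $a$, a contradiction.

The rest is Bochert's argument \cite{Boc89}. Let $X$ be a set of points of minimum size such that only the identity of $H$ fixes $X$ pointwise. Suppose $|X|>m/2$. The complement of $X$ is then smaller than $X$, so some $g\in H\setminus\{1\}$ moves only points of $X$. Let $a$ be a point moved by $g$. By minimality, some $h\in H\setminus\{1\}$ fixes $X\setminus\{a\}$ pointwise, and $h$ must move $a$. The supports of $g$ and $h$ meet exactly in $a$, so their commutator is a $3$-cycle. This is impossible, and thus $|X|\le m/2$. An element of $H$ is determined by its values on $X$. Therefore $|H|\le m!/(m-|X|)!$, and $n\ge\lceil m/2\rceil!$.
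\end{proof}

\subsection{The size of the translation}

\begin{thm}\label{T-size}
There are formulas $\varphi_n$ of length $O(n)$, using only the directions $\proc$ and $\proc^{-1}$, such that every CFM equivalent to $\varphi_n$ has size $2^{\Omega(n\log n)}$.
\end{thm}

\begin{proof}
Let $n\ge2$ and $\Gamma=\{0,\dots,n-2\}$, and let $[x]$ be the transposition of $x$ and $x+1$. Put $u_x=(0!1)^x(0?1)(0!1)^{n-x-1}$. For $w=x_1\dots x_t$, let $M_w$ be the MSC in which process $0$ executes $(0!1)^nu_{x_1}\dots u_{x_t}(0!1)^n$ and process $1$ executes the matching actions in the same order. Define
\begin{align*}
\nm{first}&=\neg\dia{(\proc^{-1})^n}\true,\qquad
\nm{last}=\neg\dia{\proc^n}\true,\qquad
\nm{after}=\dia{\proc^{-1}}0?1,\\
\nm{step}&=(\{0?1\};\proc^{n+1})+(\{\nm{after}\};\proc^{n-1})+(\{\neg(0?1\lor\nm{after})\};\proc^n),\\
\pi&=\nm{step}^*;\{\nm{last}\};((\proc^{-1})^n)^*;\{\nm{first}\},\\
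\varphi_n&=\rA\bigl((0!1\land\nm{first})\to\dia{\pi^*}\neg\dia{\proc^{-1}}\true\bigr).
\end{align*}
Process $0$ consists of segments of length $n$, with positions $0,\dots,n-1$. The expression $\nm{step}$ moves to the next segment. It applies $[x]$ to the position when it leaves $u_x$, and it keeps the position when it leaves the first segment. So $\pi$ acts on the first segment as $[w]$. Thus $M_w\models\varphi_n$ iff every orbit of $[w]$ contains $0$, that is, iff $[w]$ is an $n$-cycle.

In $M_w$, every message can be received immediately after it is sent. Hence a CFM for $\varphi_n$ yields an automaton for $\{w\mid M_w\models\varphi_n\}$ with state set $S_0\times S_1$. By Lemma~\ref{L-cycle}, $|S_0||S_1|\ge\lceil n/2\rceil!$.
\end{proof}

\subsection{Wild sets of directions}\label{S-wild}

With a wild set, a single formula handles permutations of any number of points. Consider the \emph{blocks}
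\[
\nm S=(1?0)(1!0)\qquad\text{and}\qquad\nm T=(1?0)(1?0)(1!0)(1!0).
\]
A \emph{column} of height $n$ is a concatenation of blocks with $n$ receive actions in total. Given $R\ge1$ columns of height $n$, put $L=nR$. Let process $1$ execute the columns one after the other, and let process $0$ execute
\[
(0!1)^n\,\bigl((0?1)(0!1)\bigr)^{L-n}\,(0?1)^n .
\]
This defines an MSC, which we call a \emph{grid}. Indeed, it can be scheduled in rounds: after the $n$ initial sends, process $1$ executes a column, process $0$ handles the $n$ answers, and so on. Between two rounds, exactly $n$ messages are pending.

For $0\le i<L$, let $(a_i,b_i)$ be the messages from $0$ to $1$ and $(c_i,d_i)$ the messages from $1$ to $0$, in their order. Then
\begin{equation}\label{E-grid}
\proc(d_i)=a_{i+n}\quad(i<L-n),\qquad \proc(a_i)=d_{i-n+1}\quad(i\ge n-1).
\end{equation}
No other event $d_i$ is followed by a send, and every other event $a_i$ is.

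\begin{thm}\label{T-wild}
For every wild set $D$, there is a formula $\rA\dia\pi\alpha$ that uses only directions from $D$ and is not equivalent to any CFM. This holds even over finite MSCs with two processes.
\end{thm}

\begin{proof}
First let $D\supseteq\{\proc,\msg,\msg^{-1}\}$. Define
\begin{align*}
\nm{fwd}&=\msg;\bigl((\proc;\{1!0\})+(\proc;\{1?0\};\proc;\proc)\bigr);\msg,\\
\nm{bwd}&=\msg^{-1};\proc;(\proc;\{1!0\})^*;\proc;\{1?0\};\msg^{-1},\\
\pi_1&=(\nm{fwd};\proc;\{0!1\})^*;\nm{fwd};\{\neg\dia\proc0!1\},\\
\pi_2&=(\nm{bwd};\proc;\{0?1\})^*;\nm{bwd};\{\dia\proc0!1\},\\
\nm{start}&=\dia{(\{0!1\};\proc)^3}0!1,\\
\varphi&=\rA\dia{(\pi_1;\pi_2)^*}\neg\nm{start}.
\end{align*}
In a grid of height $n\ge8$, these expressions behave as follows.
\begin{enumerate}[(i)]
\item If $b_i$ lies in a block $\nm S$, then $\nm{fwd}$ leads from $a_i$ to $d_i$ only. If $b_i$ and $b_{i+1}$ lie in one block $\nm T$, it leads from $a_i$ to $d_{i+1}$ and from $a_{i+1}$ to $d_i$ only. So each column defines a permutation of $\{0,\dots,n-1\}$. Let $\rho$ be the product of these permutations. By \eqref{E-grid}, for $x<n$, the expression $\pi_1$ leads from $a_x$ exactly to $d_{L-n+\rho(x)}$.
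\item For $i\le L-3$, the expression $\nm{bwd}$ leads from $d_i$ through $c_i$ and $b_{i+2}$ exactly to $a_{i+2}$, whatever the blocks are. By \eqref{E-grid}, $\pi_2$ then decreases the index in steps of $n-3$. It ends at the first event $a_j$ of this sequence with $j\le n-2$.
\item The formula $\nm{start}$ holds exactly at $a_0,\dots,a_{n-4}$.
\end{enumerate}
Let $n=3r+2$ with $r\ge2$. Put $X=\{2,\dots,n-3\}$ and $\Gamma=\{2,\dots,n-4\}$. The transpositions $[x]$ of $x$ and $x+1$, for $x\in\Gamma$, generate the symmetric group on $X$. From $w\in\Gamma^*$ we obtain a grid $M_w$ as follows. Replace each letter $x$ by the column $\nm S^x\nm T\nm S^{n-x-2}$ followed by $n-4$ columns $\nm S^n$, and append $r$ columns $\nm S^n$ at the end. Then $\rho$ equals $[w]$ on $X$ and fixes the other points. Since $R=|w|(n-3)+r$, we have
\[
L-n+2=n(R-1)+2\equiv3(r-1)+2\equiv0\pmod{n-3}.
\]
By (ii), $\pi_2$ therefore leads from $d_{L-n+y}$ to $a_y$ if $y\in X$, and to $a_{y+n-3}$ if $y\in\{0,1\}$. So $\pi_1;\pi_2$ takes $a_0$ and $a_1$ to events that violate $\nm{start}$, and it acts as $[w]$ on the events $a_x$ with $x\in X$. Among the latter, only $a_{n-3}$ violates $\nm{start}$. Hence $M_w\models\varphi$ iff $[w]$ is a single cycle on $X$.

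Suppose that a CFM agrees with $\varphi$ on all grids. Its configurations between two rounds belong to $S_0\times S_1\times C^n$. Take them as the states of an automaton over $\Gamma$. The initial states are those reachable by the $n$ initial sends. A transition for $x$ executes the $n-3$ rounds of this letter. A state is final if the last $r$ rounds can lead from it to acceptance. This automaton accepts $w$ iff $M_w\models\varphi$. By Lemma~\ref{L-cycle},
\[
|S_0|\,|S_1|\,|C|^n\ge\lceil(n-4)/2\rceil!\,,
\]
which fails for large $n$.

Now let $D\supseteq\{\proc^{-1},\msg,\msg^{-1}\}$. Mirror each $M_w$ by reversing its order and exchanging $p!q$ with $p?q$. The result is again an MSC. Mirror $\varphi$ by the same exchange of actions and by replacing each direction with its converse. A CFM for the mirrored formula yields, as above, an automaton with $|S_0||S_1||C|^n$ states for the reversed language. Reversing this automaton gives the same contradiction.
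\end{proof}

Theorems~\ref{T-main} and~\ref{T-wild} together give the classification.

\begin{cor}
Let $\cD$ be a family of sets of directions. Every formula of $\mathrm{PDL}[\cD]$ is equivalent to a CFM iff all members of $\cD$ are tame. The same holds if only finite MSCs are considered.
\end{cor}

Over finite MSCs, every sentence of existential monadic second-order logic with $\proc$, $\msg$, and $\le$ is equivalent to a CFM \cite{BFG}. So mixed PDL, unlike directed PDL, is not contained in that logic.

\section{Tame versus directed formulas}\label{S-strict}

We finally show that Theorem~\ref{T-main} covers properties that directed formulas cannot express. The idea is that a directed formula can be evaluated by a fixed number of passes over a grid, each along its main diagonal. A tame path can chase pointers along the other diagonal. We begin with the lower bound for pointer chasing that we need.

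An \emph{instance} is a tuple $(A_1,\dots,A_r)$ of Boolean $w\times w$ matrices. Its \emph{value} is the entry $(1,1)$ of the Boolean product $A_1\cdots A_r$. A \emph{box} is a Cartesian product of $r$ nonempty sets of matrices, called its factors. Fix $K\ge2$. A box is \emph{$0$-hard} if the value is not constant on it. It is \emph{$(e+1)$-hard} if, whenever each factor is partitioned into at most $K^w$ classes, one of the resulting sub-boxes is $e$-hard. By induction on $e$, a box that contains an $e$-hard box is $e$-hard.

\begin{lem}\label{L-hard}
For all $m\ge1$ and $K\ge2$, there is an $m$-hard box for some $r$ and $w$.
\end{lem}

\begin{proof}
Let $r=2m+3$. Identify a map $f$ from $\{1,\dots,w\}$ to itself with the matrix that has its ones at the positions $(x,f(x))$. Consider the box of all instances
\[
(f_1,\dots,f_{m+1},A,g_{m+1}^{\top},\dots,g_1^{\top}),
\]
where the $f_i$ and $g_i$ are maps and $A$ is arbitrary. Put $x_0=y_0=1$, $x_i=f_i(x_{i-1})$, and $y_i=g_i(y_{i-1})$. The value of the instance is $A(x_{m+1},y_{m+1})$.

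For a set $F$ of maps, let $F(x)=\{f(x)\mid f\in F\}$. If $F$ has density at least $K^{-mw}$ among all maps, then $\prod_x(|F(x)|/w)\ge K^{-mw}$. In this case, for $\delta>0$, every set of at least $\delta w$ points contains a point $x$ with $|F(x)|\ge K^{-m/\delta}w$. Put $\delta_0=1$ and $\delta_{t+1}=K^{-m/\delta_t}$.

We answer $m$ successive partitions by shrinking the box, each time into one of the offered sub-boxes. Let $F_i$ and $G_i$ denote the current factors for $f_i$ and $g_i$. After $t$ partitions, the following will hold:
\begin{itemize}
\item the maps $f_1,\dots,f_t$ and $g_1,\dots,g_t$ are fixed;
\item all other factors have density at least $K^{-tw}$ in the original ones;
\item $|F_{t+1}(x_t)|\ge\delta_tw$ and $|G_{t+1}(y_t)|\ge\delta_tw$.
\end{itemize}
This is true for $t=0$. Given the next partition, with $t<m$, keep a largest class in each factor other than $F_{t+1}$ and $G_{t+1}$. By the observation above, we can then fix $f_{t+1}\in F_{t+1}$ such that $|F_{t+2}(x_{t+1})|\ge\delta_{t+1}w$. We fix $g_{t+1}$ in the same way.

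After $m$ partitions, at least $\delta_m^2w^2$ pairs $(x_{m+1},y_{m+1})$ are still possible. The middle factor has density at least $K^{-mw}$, so at most $mw\log_2K$ entries are constant on it. Since $\delta_m$ does not depend on $w$, the final box is $0$-hard if $w$ is large enough.
\end{proof}

We draw instances as rectangular pictures over the five letters $\square$ (blank), $\bullet$, $\diamond$, $\nm s$, $\nm t$. Take $r$ bands of $w$ columns, numbered from the left, and $r+1$ bands of $w$ rows, numbered from the bottom. In column band $i$, row band $i$ shows the matrix $A_i$, with $\bullet$ for its ones. We call this part of the picture a \emph{square}. Directly above it, row band $i+1$ shows the identity matrix, with $\diamond$ for its ones. Add one column on the left, with $\nm s$ in the first row of band $1$, and one column on the right, with $\nm t$ in the first row of band $r+1$. All other cells are blank. To draw $k$ instances, stack their pictures and add a blank row at the top and at the bottom. The width $rw+2$ does not depend on $k$.

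A picture becomes a grid, in the sense of Section~\ref{S-wild}, if we read each column downwards and replace the five letters by $\nm{SSSS}$, $\nm{TSS}$, $\nm{STS}$, $\nm{SST}$, and $\nm{TT}$. Each cell then owns four consecutive indices $i$. We assign to it the events $b_i,c_i,d_i$ and, if it exists, $a_{i+n}$. A cell of the first column also gets its events $a_i$. By \eqref{E-grid}, every edge of the MSC stays within a cell, leads to the adjacent cell below or to the right, or leads from the bottom row to the top row. The first events of both processes lie in the top row.

\begin{lem}\label{L-parity}
There is a formula $\psi$ with directions in $D_1$ such that, for all $r$, $w$, and $k$, the grid of $k$ instances satisfies $\psi$ iff an even number of them has value $1$.
\end{lem}

\begin{proof}
Represent a cell by its first event on process $1$. From there, its letter can be tested by reading eight consecutive actions. The expressions $\nm{down}=\proc^8$, $\nm{up}=(\proc^{-1})^8$, and
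\[
\nm{right}=(\proc;\{1?0\})^*;\proc;\{1!0\};\msg;\proc;\msg
\]
move to the adjacent cells. In the bottom row, $\nm{down}$ continues at the top of the next column. Let
\[
\beta=\nm s\land\bigl\langle\bigl(\nm{right}^*;\{\bullet\};(\{\neg\diamond\};\nm{up})^*;\{\diamond\}\bigr)^*;\nm{right}^*\bigr\rangle\nm t .
\]
One iteration of the outer star leads from row $x$ of band $i$ to row $y$ of band $i+1$ iff $A_i(x,y)=1$. So $\beta$ holds exactly at the $\nm s$-cells of the instances with value $1$. With $\eta=(\{\neg\beta\};\nm{down})^*$, we can take
\[
\psi=\rE\bigl(1?0\land\neg\dia{\proc^{-1}}\true\land\dia{((\eta;\{\beta\};\nm{down})^2)^*;\eta}\neg\dia{\nm{down}}\true\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{T-strict}
The tame formula $\psi$ is not equivalent to any directed formula, even over finite MSCs with two processes.
\end{thm}

\begin{proof}
Suppose that a directed formula $\chi$ is equivalent to $\psi$. List its relevant formulas of the form $\dia\pi\beta$ (see Section~\ref{S-trans}), inner ones first, and let $m$ be their number. Let $Z_t(v)$ be the part of $Z(v)$ that belongs to the $t$-th automaton. If this automaton moves forward, then $Z_t(v)$ is determined by the action of $v$, by $Z_1(v),\dots,Z_{t-1}(v)$, and by $Z_t$ at $\proc(v)$ and $\msg(v)$, as far as these events exist. If it moves backward, the same holds with the predecessors of $v$. On a finite MSC, these recurrences have a unique solution.

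The \emph{$t$-state} of a cell consists of its letter and the sets $Z_1,\dots,Z_t$ at its events. The number of possible $t$-states is bounded by some $\nu\ge2$ that depends only on $\chi$. Outside the top and bottom rows, the $t$-state of a cell is a function of its position, its $(t-1)$-state, and the $t$-states of two adjacent cells. These are the lower and right ones for a forward automaton, and the upper and left ones for a backward automaton.

Let $\Omega$ be an $m$-hard box for $K=\nu^4$. An \emph{input} is an element of $\Omega^k$, drawn as a grid. Its \emph{margin} is the tuple of $m$-states in the top and bottom rows. The margin determines whether $\chi$ holds, and there are at most $\nu^{2(rw+2)}$ margins.

\emph{Evaluation with a fixed margin.} Fix a margin $z$ of some input, and evaluate an arbitrary input as follows. Use the states from $z$ in the top and bottom rows, and compute all other states by the recurrences, in passes $t=1,\dots,m$. A backward pass treats the instances from top to bottom, and a forward pass from bottom to top. When an instance is treated, each of its squares \emph{announces} the $t$-states of its border cells. There are at most $K^w$ possible announcements of a square. The computed states outside the squares are determined by the announcements.

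No cell of a square lies weakly above and weakly to the left of a cell of another square of the same instance. Hence the announcement of a square depends only on its own matrix, on the announcements of earlier passes, and on those of the instances treated earlier in the current pass. It follows that the inputs consistent with the announcements made so far always form a product of $k$ boxes. Treating an instance partitions each factor of its box into at most $K^w$ classes.

\emph{Inputs with margin $z$.} On such an input, the evaluation computes the true states. Let a second input produce the same announcements. Its computed states satisfy the recurrences outside the top and bottom rows by construction. They also satisfy them in these two rows, since these rows and the adjacent cells have the same states as for the first input. By uniqueness, the second input has margin $z$ as well. So the two inputs agree on $\chi$, and hence on $\psi$. If one of the final boxes were $0$-hard, we could change the value of exactly one instance without changing the announcements, contrary to Lemma~\ref{L-parity}. Thus, for an input with margin $z$, no final box is $0$-hard.

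\emph{Counting.} Choose the input uniformly at random, and let $\gamma=1/|\Omega|$. During the evaluation, give an instance with $e$ remaining passes the weight $1-\gamma^e$ if its current box is $e$-hard, and the weight $1$ otherwise. When an instance with an $e$-hard box is treated, its new box is $(e-1)$-hard with conditional probability at least $\gamma$. Its expected new weight is therefore at most $1-\gamma^e$. A weight $1$ cannot increase. So the expected product of all weights never increases. Initially, this product is $(1-\gamma^m)^k$. At the end, it is $1$ if no box is $0$-hard, and $0$ otherwise. Hence the input has margin $z$ with probability at most $(1-\gamma^m)^k$. Summing over $z$ gives
\[
1\le\nu^{2(rw+2)}(1-\gamma^m)^k,
\]
which is false for large $k$.
\end{proof}

\section{Open questions}

The bound of Theorem~\ref{T-main} is optimal in the length of the formula. We have not tried to optimize the polynomial in $|\cP|$, and we do not know whether size $2^{O(s\log s)+|\cP|^{O(1)}}$ can be achieved for all tame formulas.

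Our classification treats all channels alike. One could instead prescribe, for each channel separately, the directions in which a starred expression may cross it, and ask which of these choices guarantee realizability. A corresponding classification for the logic with the repeat operator of \cite{Men13} is also left open.

\begin{thebibliography}{BKM10}

\bibitem[BFG21]{BFG}
B.~Bollig, M.~Fortin, and P.~Gastin.
Communicating finite-state machines, first-order logic, and star-free propositional dynamic logic.
\emph{J. Comput. Syst. Sci.} 115, 2021. Conference version in CONCUR 2018, arXiv:1804.10076.

\bibitem[BKM10]{BKM10}
B.~Bollig, D.~Kuske, and I.~Meinecke.
Propositional dynamic logic for message-passing systems.
\emph{Log. Methods Comput. Sci.} 6(3:16), 2010. arXiv:1007.4764.

\bibitem[BL06]{BL06}
B.~Bollig and M.~Leucker.
Message-passing automata are expressively equivalent to EMSO logic.
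\emph{Theoret. Comput. Sci.} 358, 2006.

\bibitem[Boc89]{Boc89}
A.~Bochert.
Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann.
\emph{Math. Ann.} 33, 1889.

\bibitem[BR06]{BR06}
B.~Borchert and K.~Reinhardt.
Deterministically and Sudoku-deterministically recognizable picture languages.
Report WSI-2006-09, Universit\"at T\"ubingen, 2006.

\bibitem[BZ83]{BZ83}
D.~Brand and P.~Zafiropulo.
On communicating finite-state machines.
\emph{J. ACM} 30(2), 1983.

\bibitem[FL79]{FL79}
M.~J. Fischer and R.~E. Ladner.
Propositional dynamic logic of regular programs.
\emph{J. Comput. Syst. Sci.} 18(2), 1979.

\bibitem[KM01]{KM01}
J.~Kari and C.~Moore.
New results on alternating and non-deterministic two-dimensional finite-state automata.
In \emph{STACS 2001}, LNCS 2010, Springer, 2001.

\bibitem[Men13]{Men13}
R.~Mennicke.
Propositional dynamic logic with converse and repeat for message-passing systems.
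\emph{Log. Methods Comput. Sci.} 9(2:12), 2013. arXiv:1306.3059.

\bibitem[NW93]{NW93}
N.~Nisan and A.~Wigderson.
Rounds in communication complexity revisited.
\emph{SIAM J. Comput.} 22(1), 1993.

\bibitem[PRV01]{PRV01}
S.~Ponzio, J.~Radhakrishnan, and S.~Venkatesh.
The communication complexity of pointer chasing.
\emph{J. Comput. Syst. Sci.} 62(2), 2001.

\bibitem[RS95]{RS95}
R.~Raz and B.~Spieker.
On the ``log rank''-conjecture in communication complexity.
\emph{Combinatorica} 15(4), 1995.

\bibitem[Tho68]{Tho68}
K.~Thompson.
Regular expression search algorithm.
\emph{Commun. ACM} 11(6), 1968.

\bibitem[Zha26]{Zha26}
Z.~Zhang.
Settling nondeterministic communication complexity of graph connectivity.
arXiv:2610.32346, 2026.

\end{thebibliography}

\end{document}
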